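\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage[round]{natbib}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\title{Market Segmentation Replicates Monopoly Regulation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A designer informs a monopolist about a buyer's value without knowing the monopolist's cost. We prove that a single public market segmentation does as well as any regulation that elicits the cost, dictates trade and sets payments, provided that the regulation leaves the seller her monopoly profit. The comparison holds for buyer surplus and for total surplus, at every cost simultaneously, and for every bounded value distribution. Menus of segmentations are therefore useless to the buyer. This remains true with unlimited side payments, and with many markets whose costs are independent. Under convex demand, one segmentation secures a quarter of the known-cost buyer surplus at every cost, and this fraction is tight.
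\end{abstract}

\section{Introduction}

In the model of \citet{BBM}, a \emph{seller} with cost $s$ posts a price to a \emph{buyer} with value $b\sim\mu$. A \emph{designer} observes $b$ and commits to a signal about it, which splits the market into segments. If the designer knows $s$, some segmentation makes trade efficient and holds the seller to her monopoly profit. No policy that leaves the seller this profit can do more for the buyer.

The problem changes when the cost is private. \citet{ABMT} show that one segmentation generally cannot be optimal for all costs, and they bound the resulting regret. But a designer who faces a privately informed firm would not normally restrict herself to one segmentation. She could offer a menu of them and learn from the seller's choice. She could attach fees or subsidies to the options. With the powers of the regulator of \citet{BM}, she could set prices and quantities herself. \citet{ABMT} leave open whether even the first of these instruments helps. Behind this lies a broader question. How much of the buyer's loss is caused by the seller's private information, and how much by the decision to use only a public signal?

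Our main result (Theorem~\ref{thm:main}) is that using only a public signal causes no loss. Consider a regulator who observes the buyer's value, asks the seller for her cost, and then decides who trades and what is paid. We require only that the seller reports truthfully and earns at least her monopoly profit, which she could earn under any segmentation by ignoring it. For every such mechanism there is one public segmentation that yields at least as much buyer surplus, and at least as much total surplus, \emph{at every cost}. The seller makes no report and chooses her prices freely. We need no regularity of $\mu$ and no prior over costs, so the result applies equally to Bayesian, regret and competitive-ratio objectives.

We then answer the screening question in a strong form. Any menu of segmentations can be replaced by a public one that gives every seller type the same profit and gives the buyer weakly more. The buyer gains nothing even if the designer has unlimited outside funds with which to reward the seller's choice from the menu (Theorem~\ref{thm:menu}). This stronger statement carries over to multidimensional private information. If the seller serves many markets and has an independent private cost in each, nothing is gained by linking the information offered in different markets (Theorem~\ref{thm:many}). In other mechanism design problems, linking independent decisions is typically valuable \citep{MMW,JS}.

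Finally, we study the competitive ratio, another direction proposed by \citet{ABMT}. When demand is convex, one segmentation gives the buyer at least $1/4$ of the known-cost optimum, whatever the cost. No larger fraction can be guaranteed, even by a regulator (Theorem~\ref{thm:ratio}).

\paragraph{Techniques}
Imagine that the roles are reversed and each buyer makes the seller an offer, which she accepts if it covers her cost. We pool buyers so that, within a segment, every value equals the average offer of the buyers at or above it. Posting a price is then payoff-equivalent to accepting the offers of those who buy, and this is true at all costs together. Such a pooling exists whenever, for every $q$, the offers of the top $q$ buyers add up to at least the revenue from selling to them at a uniform price (Lemma~\ref{lem:offers}).

To turn a mechanism into offers, we represent it by a concave tariff that pays the seller as a function of quantity. Its marginal payments are the natural offers, and the seller's participation constraint is the condition needed for pooling. A regulator, however, can pay a lump sum, or pay more for a unit than the buyer's value, and information can do neither. We remove these payments by a running-maximum construction that preserves the pooling condition and does not hurt the buyer at any cost (Lemma~\ref{lem:tariff}).

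\paragraph{Paper structure}
Section~\ref{sec:prelim} sets up the model and Section~\ref{sec:main} proves the main result. Section~\ref{sec:menu} treats menus, repeated interaction and many markets. Section~\ref{sec:ratio} treats the competitive ratio, and Section~\ref{sec:disc} concludes. The lemmas are proved in the appendix.

\subsection{Related Work}

\paragraph{Segmentation with an unknown cost}
\citet{ABMT} bound the minimax regret by a $1/e$ fraction of the optimal buyer surplus at zero cost, and prove that the bound is tight for two values. \citet{DLTZ} give a polynomial-size linear program for the expected payoffs that public segmentations attain under a prior over costs. They use segments that are piecewise equal-profit, as ours are. \citet{BHW} find the consumer-optimal segmentation for a seller of many qualities. Their problem is formally a Bayesian version of ours, with the supply function in the role of the cost distribution.

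Our Lemma~\ref{lem:offers} owes the most to the last paper. Our offers are virtual values \citep{M81}, our pooling condition is their majorization constraint, and the idea of giving a buyer the same virtual value in all segments is theirs. They work with a real-analytic value distribution and construct segmentations under further technical conditions. The lemma removes these restrictions, which we need in order to match arbitrary mechanisms. All three papers optimize within the class of public segmentations. Our contribution is that this class is optimal within a much larger one.

\paragraph{Selling data and regulating monopoly}
\citet{Y22} studies a broker who sells a menu of segmentations to a seller with a private cost. In a Bayesian model, he shows that the broker gains nothing from also controlling prices. His optimal mechanism screens the seller through fees and leaves the buyers nothing. The quantity that we use to bound buyer surplus, the welfare from serving the highest values less the seller's rent, also governs his broker's revenue. Theorem~\ref{thm:menu} shows that this revenue can instead be delivered to the buyers, with no menu and no fees.

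\paragraph{Persuading a privately informed receiver}
\citet{KMZL} prove that menus and public signals are equivalent for a receiver with two actions and linear payoffs. Like them, we describe a policy by the convex function that gives each receiver type's payoff. \citet{GS} obtain a related result, also for two actions, and \citet{CS} show that the equivalence can fail with more actions. \citet{IS} prove that a seller with private information about the \emph{buyer} cannot be screened when there are two values, and they stress that this restriction is crucial. Here the private information concerns the cost, and there may be a continuum of values and prices.

\section{Preliminaries: Public Segmentations}\label{sec:prelim}

We normalize values and costs to lie in $[0,1]$. The market $\mu$ is any Borel probability measure on $[0,1]$, which includes the finite markets of \citet{ABMT}. The seller's cost belongs to an arbitrary nonempty set $S\subseteq[0,1]$ and carries no information about $b$. A \emph{segmentation} is a distribution $\sigma\in\Delta(\Delta([0,1]))$ of posteriors with mean $\mu$.

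The buyer buys when his value is at least the price. Given a posterior $p$ and a cost $s$, the seller earns
\[
\Pi(p;s)=\max_{y\in[s,1]}(y-s)\,p([y,1]).
\]
As in \citet{ABMT}, she posts the lowest maximizer $\pi(p;s)$. The buyer's surplus is $U(p;s)=\int(b-\pi(p;s))^+\,dp(b)$. We write $\Pi(\sigma,s)$ and $U(\sigma,s)$ for the expectations over $p\sim\sigma$.

Demand, inverse demand and the total value of the top $q$ buyers are
\[
D(y)=\mu([y,1]),\qquad P(q)=\max\{y\in[0,1]:D(y)\ge q\},\qquad V(q)=\int_0^qP(r)\,dr .
\]
Thus $P(q)\ge y$ if and only if $q\le D(y)$, and $P(q)$ has law $\mu$ when $q$ is uniform on $(0,1]$. The efficient surplus and the monopoly profit are
\[
W(s)=\int(b-s)^+d\mu(b)=\int_s^1D(y)\,dy,\qquad \Pi_0(s)=\Pi(\mu;s).
\]
The known-cost benchmark of \citet{BBM} is $U^*(s)=W(s)-\Pi_0(s)$.

We say that $q\in[0,1]$ \emph{supports} a function $\Pi:[0,1]\to\R$ at $s$ if
\[
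\Pi(t)\ge\Pi(s)-(t-s)q\qquad\text{for all }t\in[0,1].
\]
The next lemma, proved in Appendix~\ref{app:basic}, collects the elementary restrictions on payoffs.

\begin{lemma}\label{lem:basic}
Let $\sigma$ be a segmentation.
\begin{enumerate}
\item[(a)] If $x:[0,1]\to[0,1]$ is measurable and $\int x\,d\mu=q$, then $\int b\,x(b)\,d\mu(b)\le V(q)$.
\item[(b)] The function $\Pi=\Pi(\sigma,\cdot)$ is convex, $\Pi\ge\Pi_0$, $\Pi(1)=0$, and $W-\Pi$ is nonincreasing.
\item[(c)] The probability $q$ of trade at cost $s$ supports $\Pi(\sigma,\cdot)$ at $s$, and $U(\sigma,s)+\Pi(\sigma,s)\le V(q)-sq$.
\end{enumerate}
\end{lemma}

\section{Segmentation Replicates Regulation}\label{sec:main}

We now give the designer full control of the transaction.

\begin{definition}
A \emph{mechanism} $M$ specifies, for every report $s\in S$, a measurable probability of trade $x_s:[0,1]\to[0,1]$ as a function of the buyer's value, and an expected payment $T(s)\in\R$ from the buyer to the seller. With $Q(s)=\int x_s\,d\mu$, the payoffs are
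\[
\Pi_M(s)=T(s)-sQ(s),\qquad U_M(s)=\int b\,x_s(b)\,d\mu(b)-T(s).
\]
The mechanism is \emph{admissible} if, for all $s,r\in S$,
\begin{equation}\label{eq:adm}
T(s)-sQ(s)\ge T(r)-sQ(r)\qquad\text{and}\qquad T(s)-sQ(s)\ge\Pi_0(s).
\end{equation}
\end{definition}

There is no incentive or participation constraint for the buyer. A mechanism may ration buyers, tax them to subsidize the seller, or force trade below cost. By Lemma~\ref{lem:basic}, every segmentation induces an admissible mechanism. Our main result goes in the other direction.

\begin{theorem}\label{thm:main}
For every admissible mechanism $M$ there is a segmentation $\sigma$ such that, for all $s\in S$,
\[
U(\sigma,s)\ge U_M(s)\qquad\text{and}\qquad U(\sigma,s)+\Pi(\sigma,s)\ge U_M(s)+\Pi_M(s).
\]
\end{theorem}

In particular, the same $\sigma$ does at least as well as $M$ for every regulatory objective $U+\alpha\Pi$ with $\alpha\in[0,1]$.

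The proof uses two lemmas. We index buyers by their quantile $q$, so that buyer $q$ has value $P(q)$.

\begin{definition}
An \emph{offer function} is a measurable $\varphi:(0,1]\to[0,1]$ such that $\varphi\le P$ almost everywhere and
\begin{equation}\label{eq:offer}
\int_0^q\varphi(r)\,dr\ge qP(q)\qquad\text{for all }q\in(0,1].
\end{equation}
\end{definition}

\begin{lemma}\label{lem:offers}
For every offer function $\varphi$ there is a segmentation $\sigma$ such that, for all $s\in[0,1]$,
\[
\Pi(\sigma,s)=\int_0^1(\varphi(q)-s)^+\,dq,\qquad
U(\sigma,s)\ge\int_{\{\varphi\ge s\}}\big(P(q)-\varphi(q)\big)\,dq .
\]
\end{lemma}

The right-hand sides are the payoffs that would arise if buyer $q$ made the take-it-or-leave-it offer $\varphi(q)$. The proof, in Appendix~\ref{app:offers}, inserts buyers in decreasing order of value. Each new type is added to an existing segment until the average offer in that segment falls to the new type's value.

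\begin{example}
Leave the normalization aside, and take one unit of buyers at each of the values $3,2,1$, with offers $3,\frac32,\frac12$. Split them into three segments, with masses
\[
(\tfrac12,1,0),\qquad(\tfrac14,0,1),\qquad(\tfrac14,0,0).
\]
The average offers in these segments are $2$, $1$ and $3$, which in each case is the lowest value present. The seller serves value $2$ exactly when $s\le\frac32$, and value $1$ exactly when $s\le\frac12$. The second segment skips the middle value. Segments of this form appear in the numerical solution that \citet{ABMT} report for this market.
\end{example}

The second lemma constructs offers from a prescribed profit function. It is proved in Appendix~\ref{app:tariff}.

\begin{lemma}\label{lem:tariff}
Let $\Pi:[0,1]\to\R$ satisfy $\Pi\ge\Pi_0$. There is a segmentation $\sigma$ such that, whenever $q$ supports $\Pi$ at $s$,
\[
U(\sigma,s)\ge V(q)-sq-\Pi(s)\qquad\text{and}\qquad U(\sigma,s)+\Pi(\sigma,s)\ge V(q)-sq .
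\]
If in addition $\Pi(1)=0$ and $W-\Pi$ is nonincreasing, then $\sigma$ also satisfies $\Pi(\sigma,s)=\Pi(s)$ at every such $s$.
\end{lemma}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:main}}]
For $t\in[0,1]$ define
\[
\Pi(t)=\max\Big\{\Pi_0(t),\ \sup_{r\in S}\big(T(r)-tQ(r)\big)\Big\}.
\]
This is finite, since \eqref{eq:adm} gives $T(r)\le\Pi_M(s_0)+1$ for any fixed $s_0\in S$. Let $s\in S$. By \eqref{eq:adm}, $\Pi(s)=\Pi_M(s)$. Moreover $\Pi(t)\ge T(s)-tQ(s)=\Pi(s)-(t-s)Q(s)$, so $Q(s)$ supports $\Pi$ at $s$. By Lemma~\ref{lem:basic}(a),
\[
U_M(s)+\Pi_M(s)\le V(Q(s))-sQ(s).
\]
Both claims now follow from Lemma~\ref{lem:tariff}.
\end{proof}

The theorem replaces a choice among distributions of posteriors by a choice of two numbers for each cost.

\begin{corollary}\label{cor:program}
Let $u:S\to\R$. Some segmentation satisfies $U(\sigma,s)\ge u(s)$ for all $s\in S$ if and only if there are $Q:S\to[0,1]$ and $T:S\to\R$ that satisfy \eqref{eq:adm} and $V(Q(s))-T(s)\ge u(s)$ for all $s\in S$.
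\end{corollary}

\begin{proof}
Necessity follows from Lemma~\ref{lem:basic}. For sufficiency, apply Theorem~\ref{thm:main} to the mechanism that serves the top $Q(s)$ buyers and pays $T(s)$.
\end{proof}

With $n$ values, $V$ is a minimum of $n$ affine functions. For finite $S$, the minimax regret and the optimal competitive ratio are therefore the values of linear programs with $2|S|+1$ variables.

The conditions of Lemma~\ref{lem:basic}(b) also characterize the profit functions of segmentations. A function that satisfies them is convex, nonincreasing and $1$-Lipschitz. It is therefore supported at every cost, and Lemma~\ref{lem:tariff} implements it.

\section{Screening Does Not Help}\label{sec:menu}

We return to a seller who sets her own prices. A \emph{menu} assigns to every $s\in S$ a segmentation $\sigma_s$ and a side payment $\tau_s\in\R$ to the seller, such that
\begin{equation}\label{eq:menu}
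\Pi(\sigma_s,s)+\tau_s\ge\Pi(\sigma_r,s)+\tau_r\qquad\text{for all }s,r\in S .
\end{equation}
Side payments depend only on the option chosen, and they are \emph{not} charged to the buyer. The question of \citet{ABMT} concerns the case $\tau\equiv0$. Lotteries over segmentations are again segmentations, so random menus are included. Since profits lie in $[0,1]$, \eqref{eq:menu} implies that $\bar\tau=\sup_s\tau_s$ is finite.

\begin{theorem}\label{thm:menu}
For every menu there is a segmentation $\sigma$ such that, for all $s\in S$,
\[
U(\sigma,s)\ge U(\sigma_s,s)+(\bar\tau-\tau_s),\qquad
\Pi(\sigma,s)=\Pi(\sigma_s,s)-(\bar\tau-\tau_s).
\]
In particular, $U(\sigma,s)\ge U(\sigma_s,s)$ at every cost. If there are no side payments, every seller type earns the same profit as under the menu.
\end{theorem}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:menu}}]
Let $\Pi(t)=\sup_{r\in S}\{\Pi(\sigma_r,t)+\tau_r-\bar\tau\}$. By Lemma~\ref{lem:basic}(b), $\Pi\ge\Pi_0$ and $\Pi(1)=0$. The function $W-\Pi$ is an infimum of nonincreasing functions, so it is nonincreasing. Take $\sigma$ from Lemma~\ref{lem:tariff}.

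Fix $s\in S$, and let $q$ be the probability of trade under $\sigma_s$ at cost $s$. By \eqref{eq:menu}, $\Pi(s)=\Pi(\sigma_s,s)+\tau_s-\bar\tau$. Since $q$ supports $\Pi(\sigma_s,\cdot)$ at $s$, it also supports $\Pi$ there. Hence $\Pi(\sigma,s)=\Pi(s)$ and, by Lemma~\ref{lem:basic}(c),
\[
U(\sigma,s)\ge V(q)-sq-\Pi(s)\ge U(\sigma_s,s)+\Pi(\sigma_s,s)-\Pi(s)=U(\sigma_s,s)+\bar\tau-\tau_s.\qedhere
\]
\end{proof}

Suppose that the payments are a broker's fees, so that $\tau\le0$, and that the seller may decline to buy data. We can include this free option in the supremum that defines $\Pi$, and the proof then applies with $\bar\tau=0$. At every cost, the public segmentation gives the buyer at least his original surplus plus the broker's entire fee.

A designer might also try to learn the cost by watching prices. \citet{ABMT} observe that this works against a myopic seller. Consider instead a forward-looking seller with a fixed cost, who meets a fresh buyer from $\mu$ in every period. The designer commits to a policy under which each period's segmentation may depend on all earlier signals, prices, sales and messages. Both sides' payoffs are averaged over periods with the same weights, which sum to one.

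\begin{corollary}
Fix such a policy and a best response for every cost in $S$. There is a single segmentation which, repeated in every period, gives at least the same average buyer surplus at every cost.
\end{corollary}

\begin{proof}
Let $x_s$ and $T(s)$ be the weighted averages of the trade probabilities and payments under the strategy of type $s$. Each type can imitate any other, and can also post her monopoly price in every period. Thus \eqref{eq:adm} holds and Theorem~\ref{thm:main} applies.
\end{proof}

\subsection{The Case of Many Markets}

Now let the seller serve $d$ buyers with independent values $b_i\sim\mu_i$. She has a private cost $s_i$, in a Borel set $S_i$, for serving buyer $i$. For every reported vector $\mathbf s\in\prod_iS_i$, the designer provides an arbitrary signal about $(b_1,\dots,b_d)$ and a side payment $\tau(\mathbf s)$. The seller then posts a price to each buyer.

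The signal induces a segmentation $\sigma_i(\mathbf s)$ of each $\mu_i$, and payoffs depend only on these segmentations. We take all of these objects to be measurable in $\mathbf s$, and write $\Pi_i$ and $U_i$ for the payoffs in market $i$. Truthful reporting requires
\begin{equation}\label{eq:multi}
\sum_i\Pi_i(\sigma_i(\mathbf s),s_i)+\tau(\mathbf s)\ge\sum_i\Pi_i(\sigma_i(\mathbf r),s_i)+\tau(\mathbf r)\qquad\text{for all }\mathbf s,\mathbf r.
\end{equation}

\begin{theorem}\label{thm:many}
Suppose that the costs are drawn independently, from arbitrary distributions. For every menu that satisfies \eqref{eq:multi}, there are public segmentations $\sigma_1^*,\dots,\sigma_d^*$ such that
\[
U_i(\sigma_i^*,s_i)\ge\E_{\mathbf s_{-i}}\big[U_i(\sigma_i(s_i,\mathbf s_{-i}),s_i)\big]\qquad\text{for all $i$ and all $s_i\in S_i$.}
\]
Thus it is optimal for the buyers to segment each market separately and publicly.
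\end{theorem}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:many}}]
Fix $i$. We treat the seller's profit in the other markets as a side payment. For $a\in S_i$ let
\[
\tilde\sigma_a=\E_{\mathbf s_{-i}}[\sigma_i(a,\mathbf s_{-i})],\qquad
\tilde\tau_a=\E_{\mathbf s_{-i}}\Big[\tau(a,\mathbf s_{-i})+\sum_{j\ne i}\Pi_j(\sigma_j(a,\mathbf s_{-i}),s_j)\Big].
\]
The mixture $\tilde\sigma_a$ is a segmentation of $\mu_i$, and $\tilde\tau_a$ is finite because \eqref{eq:multi} makes $\tau$ bounded. Apply \eqref{eq:multi} to $\mathbf s=(a,\mathbf s_{-i})$ and $\mathbf r=(a',\mathbf s_{-i})$, and average over $\mathbf s_{-i}$, whose law does not depend on $a$. We obtain
\[
\Pi_i(\tilde\sigma_a,a)+\tilde\tau_a\ge\Pi_i(\tilde\sigma_{a'},a)+\tilde\tau_{a'}.
\]
Theorem~\ref{thm:menu} gives $\sigma_i^*$ with $U_i(\sigma_i^*,a)\ge U_i(\tilde\sigma_a,a)$ for all $a\in S_i$, as required. Since values are independent, these segmentations can be implemented together by independent signals.
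\end{proof}

The independence of the costs cannot be dropped.

\begin{example}\label{ex:corr}
Take two markets, each with equally likely values $\frac12$ and $1$. Then $\Pi_0(s)=\frac12(1-s)$ and $U^*(s)=\frac12(\frac12-s)^+$. For $r\le\frac12$, let $\sigma^r$ pool all low buyers with a mass $\frac12-r$ of high buyers, and reveal the rest. It raises profit by $\frac12(r-s)^+$, and gives the buyer $\frac12(\frac12-r)$ if $s\le r$.

Let the costs be $(\frac12,0)$ with probability $\frac34$ and $(0,\frac18)$ with probability $\frac14$. Offer $(\sigma^0,\sigma^0)$ for free and $(\sigma^{1/8},\sigma^{1/8})$ for a fee of $\frac1{16}$. It is optimal for the first type to choose the first option and for the second type to choose the second. The expected total buyer surplus is then $\frac34\cdot\frac14+\frac14\cdot\frac38=\frac9{32}$.

A public signal yields at most $\frac14U^*(0)=\frac1{16}$ in the first market. In the second, let $\frac12+u$ be the probability of trade at cost $\frac18$. Lemma~\ref{lem:basic} gives $U(\sigma,\frac18)\le\frac38u$ and $\Pi(\sigma,0)\ge\frac12+\frac u8$, so $U(\sigma,0)\le\frac14-\frac u8$. The expected surplus in this market is at most $\frac3{16}$, and the total is at most $\frac8{32}$.
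\end{example}

\section{The Competitive Ratio}\label{sec:ratio}

A segmentation is \emph{$\rho$-competitive} if $U(\sigma,s)\ge\rho\,U^*(s)$ for every $s\in[0,1]$. We consider markets whose demand $D$ is convex on $[0,1]$. These have a nonincreasing density on $(0,1)$, with atoms allowed at the endpoints.

\begin{theorem}\label{thm:ratio}
Every market with convex demand has a $\frac14$-competitive segmentation. For the demand $D(y)=1-\frac y2$ and any $\rho>\frac14$, no admissible mechanism gives the buyer $\rho\,U^*(s)$ at every $s\in[0,1]$.
\end{theorem}

The segmentation gives the seller half of $U^*(s)$ on top of her monopoly profit. Convexity ensures that at most another quarter is lost through missed trades.

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:ratio}}]
\textbf{The guarantee.} Apply Lemma~\ref{lem:tariff} to $\Pi=\frac12(W+\Pi_0)$. Fix $s$ and let $y=\pi(\mu;s)$. At $s$, the quantity $D(s)$ supports $W$ and $D(y)$ supports $\Pi_0$. Hence $q=\frac12(D(s)+D(y))$ supports $\Pi$. Since $q\le D(s)$,
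\[
V(q)-sq=\int_s^1\min\{D(x),q\}\,dx=W(s)-L,\qquad\text{where }L=\int_s^1(D(x)-q)^+dx .
\]
For $x\in[s,y]$, convexity gives $D(\frac{s+x}2)-q\le\frac12(D(x)-D(y))$. In particular $D\le q$ on $[\frac{s+y}2,1]$. A change of variable yields
\[
L=\frac12\int_s^y\Big(D\big(\tfrac{s+x}2\big)-q\Big)^+dx\le\frac14\int_s^y\big(D(x)-D(y)\big)\,dx\le\frac14U^*(s).
\]
Therefore $U(\sigma,s)\ge W(s)-L-\Pi(s)=\frac12U^*(s)-L\ge\frac14U^*(s)$.

\textbf{Tightness.} By Theorem~\ref{thm:main}, it suffices to consider a $\rho$-competitive segmentation $\sigma$. Write $z=1-s$. For $D(y)=1-\frac y2$ the monopoly price is always $1$, so $\Pi_0=z/2$ and $U^*=z^2/4$. Also $V(\frac12+u)=\frac12+u-(u^+)^2$.

Let $X(z)=\Pi(\sigma,1-z)-z/2$. This function is Lipschitz, and $0\le X(z)\le z^2/4$. By Lemma~\ref{lem:basic}(c), for almost every $z$ the probability of trade is $\frac12+X'(z)$ and
\[
U(\sigma,1-z)\le zX'(z)-\big(X'(z)^+\big)^2-X(z).
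\]
Since $U\ge0$, this forces $X'\ge0$. Put $f=X/z^2$ and $w=X'/z$, so that $zf'=w-2f$. Dividing by $z^2$ gives
\[
\frac\rho4\le w-w^2-f=\frac w2-w^2+\frac{zf'}2\le\frac1{16}+\frac{zf'}2 .
\]
Thus $f(1)-f(\varepsilon)\ge\frac12(\rho-\frac14)\ln\frac1\varepsilon$ for all $\varepsilon\in(0,1)$. As $f$ is bounded, $\rho\le\frac14$.
\end{proof}

Some assumption on demand is needed. In the binary market of Example~\ref{ex:corr}, write $z=\frac12-s\in(0,\frac12]$ and $X(z)=\Pi(\sigma,s)-\Pi_0(s)\in[0,z/2]$. The same argument gives $\rho z/2\le zX'-X$, that is, $(X/z)'\ge\rho/(2z)$. Since $X/z$ is bounded, no positive $\rho$ is attainable.

\section{Discussion}\label{sec:disc}

With a known cost, a segmentation achieves the best outcome for buyers that is compatible with the seller's monopoly profit. We have shown that this remains true with a private cost, once the seller's incentive constraint is taken into account. Any lower bound on the regret of segmentations, including the $U^*(0)/e$ bound of \citet{ABMT} for two values, therefore holds for every admissible regulation. A platform that controls buyer data need not elicit or audit reports, or set prices, to reach the limit imposed by these constraints.

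The result also identifies the advantage that a regulator does have. She can forbid the seller to operate, and so push her below her monopoly profit, as in \citet{BM}. Information cannot do this. By Theorem~\ref{thm:main}, a truthful mechanism can improve on the best segmentation for the buyer only if it leaves some seller type with less than that profit.

\paragraph{Future directions}
Example~\ref{ex:corr} shows that screening can help when costs are correlated across markets, and we do not know the largest possible gain. Our construction uses the designer's exact knowledge of the buyer's value, and it would be interesting to learn what survives when her data are noisy. Finally, with competing sellers, the profit from ignoring a signal depends on how rivals use theirs, so even the right benchmark remains to be found.

\appendix
\section{Omitted Proofs}

\subsection{Proof of Lemma~\ref{lem:basic}}\label{app:basic}

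(a) The integral equals $\int_0^1P(r)\,x(P(r))\,dr$. The weights $x(P(r))$ lie in $[0,1]$ and integrate to $q$. Since $P$ is nonincreasing, the integral is at most $\int_0^qP$.

(b) Prices below cost earn at most zero, so $\Pi(p;s)$ is also the maximum of $(y-s)p([y,1])$ over all $y\in[0,1]$. It is therefore convex in $s$, and it vanishes at $s=1$. Posting $\pi(\mu;s)$ in every segment earns $\Pi_0(s)$.

Let $s<t$ and $y=\pi(p;s)$. The function $g(b)=(b-s)^+-(b-t)^+$ is nonnegative and nondecreasing, so
\[
\Pi(p;s)-\Pi(p;t)\le g(y)\,p([y,1])\le\int g\,dp .
\]
Averaging over $p$ gives $\Pi(\sigma,s)-\Pi(\sigma,t)\le W(s)-W(t)$.

(c) A seller with cost $t$ who uses the prices of cost $s$ earns $\Pi(\sigma,s)-(t-s)q$. This proves the first claim. The second is part (a), applied to the probability of trade conditional on $b$. \qed

\subsection{Proof of Lemma~\ref{lem:offers}}\label{app:offers}

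\textbf{Step 1: a finite decomposition.} Consider types $i=0,\dots,k$ with masses $m_i>0$, values $b_0\ge\dots\ge b_k$ and offers $\varphi_0\ge\dots\ge\varphi_k$. Values may repeat. Assume that
\begin{equation}\label{eq:finite}
\varphi_i\le b_i\qquad\text{and}\qquad\sum_{j\le i}m_j(\varphi_j-b_i)\ge0\qquad\text{for all }i.
\end{equation}
Call a nonzero vector $x\in\R_+^{k+1}$ \emph{balanced} if $\sum_{j\le i}x_j(\varphi_j-b_i)=0$ whenever $x_i>0$. We claim that $m$ is a sum of at most $k+1$ balanced vectors.

Suppose that the types before $i$ have been placed in balanced vectors. If $\varphi_i=b_i$, which \eqref{eq:finite} forces for $i=0$, put type $i$ in a new vector by itself. Otherwise, give each existing vector $x$ the capacity
\[
c(x)=\frac{\sum_{j<i}x_j(\varphi_j-b_i)}{b_i-\varphi_i}.
\]
If $\ell$ is the last type present in $x$, the numerator equals $(b_\ell-b_i)\sum_jx_j$, so $c(x)\ge0$. Adding a mass $c(x)$ of type $i$ keeps $x$ balanced. By \eqref{eq:finite}, the capacities sum to at least $m_i$. Fill the vectors to capacity, one at a time, until type $i$ is exhausted. If the last vector would be only partly filled, split it into two proportional parts, fill one to capacity and leave the other unchanged. Each type adds at most one vector, which proves the claim.

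\textbf{Step 2: pricing in a balanced segment.} Let $x$ be balanced and let the cost be $s\le1$. Consider a price $y\ge s$ that sells to someone, and let $i$ be the last type present with $b_i\ge y$. The profit is at most
\[
(b_i-s)\sum_{j\le i}x_j=\sum_{j\le i}x_j(\varphi_j-s)\le\sum_jx_j(\varphi_j-s)^+ .
\]
If no type present has an offer of at least $s$, this bound is zero and is attained. Otherwise, let $i$ be the last type present with $\varphi_i\ge s$. The price $b_i\ge s$ sells to all types up to $i$, so it attains the bound. The lowest optimal price is then at most $b_i$, and the buyer surplus is at least
\[
\sum_{j\le i}x_j(b_j-b_i)=\sum_{j:\varphi_j\ge s}x_j(b_j-\varphi_j).
\]
When $\sum_im_i=1$, normalizing the vectors of Step~1 gives a segmentation of the finite market. At every cost $s\le1$ it satisfies
\begin{equation}\label{eq:finitepay}
\Pi=\sum_jm_j(\varphi_j-s)^+,\qquad U\ge\sum_{j:\varphi_j\ge s}m_j(b_j-\varphi_j).
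\end{equation}

\textbf{Step 3: discretizing an offer function.} We may replace $\varphi$ by its left-continuous nonincreasing rearrangement. Indeed, the rearrangement is at most $P$ everywhere, because $\{\varphi\ge y\}$ has measure at most $D(y)$. It has the same distribution as $\varphi$. It also weakly increases both $\int_0^q\varphi$ and $\int_{\{\varphi\ge s\}}P$. So assume that $\varphi$ is nonincreasing and $\varphi\le P$ everywhere, and set $\varphi(0)=1$.

For $k\ge1$, take $k+1$ types of equal mass, with $b_0=\varphi_0=1$ and
\[
b_i=P(i/k),\qquad\varphi_i=\min\{b_i,\ \varphi((i-1)/k)\}\qquad(1\le i\le k).
\]
Both sequences are nonincreasing. Since $\varphi((i-1)/k)\le b_{i-1}$, we have $\varphi_i\ge\varphi((i-1)/k)-(b_{i-1}-b_i)$. Summing and using \eqref{eq:offer},
\[
\sum_{j=0}^i\varphi_j\ge1+k\int_0^{i/k}\varphi-(1-b_i)\ge(i+1)b_i .
\]
Thus \eqref{eq:finite} holds. Let $\sigma_k$ be the segmentation given by Step~2. The step functions $q\mapsto b_{\lceil kq\rceil}$ and $q\mapsto\varphi_{\lceil kq\rceil}$ converge to $P$ and $\varphi$ almost everywhere. In particular, the mean of $\sigma_k$ converges weakly to $\mu$. Since $\Delta(\Delta([0,1]))$ is weakly compact, a subsequence of $\sigma_k$ converges to a segmentation $\sigma$ of $\mu$.

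\textbf{Step 4: passing to the limit.} In this step we allow costs in $[-1,1]$, with the same definitions. The function $(y-s)p([y,1])$ is jointly upper semicontinuous on $\{y\ge s\}$, so its maximum $\Pi(p;s)$ is upper semicontinuous. Also $\Pi(p;s)=\sup_y(y-s)^+p((y,1])$ is a supremum of lower semicontinuous functions. Hence $\Pi$ is continuous in $(p,s)$.

It follows that if $(p_k,s_k)\to(p,s)$, then every limit point $y$ of $\pi(p_k;s_k)$ is an optimal price at $(p,s)$. Thus $y\ge\pi(p;s)$, and along the corresponding subsequence $U(p_k;s_k)\to\int(b-y)^+dp\le U(p;s)$. So $U$ is jointly upper semicontinuous. It is also bounded.

The continuity of $\Pi$ and \eqref{eq:finitepay} give the formula for $\Pi(\sigma,s)$. For $-1\le t<s$, the portmanteau theorem, \eqref{eq:finitepay} and Fatou's lemma give
\[
U(\sigma,t)\ge\limsup_kU(\sigma_k,t)\ge\int_{\{\varphi>t\}}(P-\varphi)\ge\int_{\{\varphi\ge s\}}(P-\varphi),
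\]
where $k$ runs along the convergent subsequence. Finally, upper semicontinuity and the reverse Fatou lemma give $U(\sigma,s)\ge\limsup_{t\uparrow s}U(\sigma,t)$. \qed

\subsection{Proof of Lemma~\ref{lem:tariff}}\label{app:tariff}

\textbf{The tariff.} For $q\in[0,1]$ let
\[
R(q)=\inf_{t\in[0,1]}\{\Pi(t)+tq\}.
\]
The function $R$ is concave, nondecreasing and $1$-Lipschitz, and $R(0)\ge0$. The price $P(q)$ sells with probability at least $q$, so $\Pi(t)\ge\Pi_0(t)\ge(P(q)-t)q$ for every $t$. Hence $R(q)\ge qP(q)$.

\textbf{The offers.} Define
\[
G(q)=\max_{0\le r\le q}\big(V(r)-R(r)\big)^+ .
\]
Then $G(0)=0$, and $0\le G(q')-G(q)\le\int_q^{q'}(P-R')^+$ for $q<q'$. So $G$ is Lipschitz, and the function $\varphi=P-G'$ satisfies
\begin{equation}\label{eq:sandwich}
0\le\min\{P,R'\}\le\varphi\le P\qquad\text{almost everywhere.}
\end{equation}
Set $\varphi=P$ on the exceptional null set. The function $V(q)-qP(q)=\int_0^q(P(r)-P(q))\,dr$ is nonnegative, nondecreasing and at least $V(q)-R(q)$. It is therefore at least $G(q)$, and
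\[
\int_0^q\varphi=V(q)-G(q)\ge qP(q).
\]
Thus $\varphi$ is an offer function. Let $\sigma$ be given by Lemma~\ref{lem:offers}.

\textbf{The payoffs.} Suppose that $q$ supports $\Pi$ at $s$. Then $R(q)=\Pi(s)+sq$, while $R(r)\le\Pi(s)+sr$ for every $r$. So $q$ maximizes the concave function $R(r)-sr$, and $R'\ge s$ almost everywhere on $(0,q)$.

Let $a=\min\{q,D(s)\}$. On $(0,a)$ we have $P\ge s$, and hence $\varphi\ge s$ almost everywhere by \eqref{eq:sandwich}. On $(a,q)$ we have $P<s\le R'$ almost everywhere. Therefore
\[
U(\sigma,s)\ge\int_{\{\varphi\ge s\}}G'\ge G(a)\ge V(a)-R(a)\ge V(q)-R(q)=V(q)-sq-\Pi(s).
\]
Since $P\ge s$ on $\{\varphi\ge s\}$, we also have
\[
U(\sigma,s)+\Pi(\sigma,s)\ge\int_{\{\varphi\ge s\}}(P-s)\ge V(a)-sa\ge V(q)-sq .
\]

\textbf{Equality of profits.} Assume now that $\Pi(1)=0$ and that $W-\Pi$ is nonincreasing. Then $R(0)=0$. Fix $r\in(0,1)$. Since $D(y)<r$ for $y>P(r)$, every $t\ge P(r)$ satisfies
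\[
\Pi(P(r))-\Pi(t)\le W(P(r))-W(t)=\int_{P(r)}^tD\le r\,(t-P(r)).
\]
The infimum that defines $R(r)$ can therefore be restricted to $t\le P(r)$. This gives $R(r')\le R(r)+(r'-r)P(r)$ for $r'>r$, so $R'\le P$ almost everywhere. Consequently $G=V-R$, and $\varphi=R'$ almost everywhere. If $q$ supports $\Pi$ at $s$, the concavity of $R$ now yields
\[
\Pi(\sigma,s)=\int_0^1(R'-s)^+=\max_r\{R(r)-sr\}=R(q)-sq=\Pi(s).
\]
This completes the proof. \qed

\end{document}
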